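\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\fL{{\mathfrak L}}

\title{Time-analyticity of Lagrangian trajectories as a criterion for uniqueness and regularity of incompressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particles of a classical incompressible Euler flow move along curves that are analytic in time. The study of this phenomenon has so far gone in one direction, from regularity in space to regularity in time. Here we go in the opposite direction.

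We show that any finite-energy initial velocity, on the torus or in a bounded Lipschitz domain, launches at most one weak flow with analytic, or merely quasi-analytic, trajectories. No spatial regularity and no energy inequality are assumed. On the Gevrey scale, analyticity is the exact threshold: for every $s>1$ we construct two distinct flows with the same initial velocity whose trajectories are uniformly of Gevrey class $s$. This is done without force on a nine-dimensional Riemannian torus, and with a body force on the flat two-dimensional torus. The uniqueness theorem covers both settings.

We also show that a flow with H\"older-continuous initial vorticity blows up exactly when its Lagrangian map stops being analytic in time with values in $L^1$. A Cauchy--Lagrangian computation whose time step is set by the $L^2$ radius of convergence therefore approaches a singularity but never steps over it.
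\end{abstract}

\begin{flushleft}
{\bf AMS:} 35Q31, 76B03, 35A02, 35B44, 26E10
\end{flushleft}

\section{Introduction}
\label{sec:intro}

The incompressible Euler equations determine the motion of a fluid, for some time, when the initial velocity is in a H\"older space $\mathscr C^{1,\gamma}$. In two dimensions, bounded vorticity is enough \cite{Yud63}. Both limitations of the classical theory are now known to be real. First, solutions can blow up in finite time, from H\"older data \cite{Elg21}, from smooth data at a wall \cite{CH25}, and from smooth data without a wall \cite{OAI26, ABC26}. Second, rough data do not determine the motion. This has long been known for general weak solutions \cite{Sch93, Shn97, DS09}, and the energy inequality does not cure it, even for a flat vortex sheet \cite{Sze11}. Uniqueness also fails for planar vorticity in $L^p$, with a force \cite{Vis18} or without one \cite{Coi26, Cho26, HQSZ26}.

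Classical solutions have a further property, which is visible only in Lagrangian coordinates. Their particle trajectories are smooth \cite{Che92} and in fact analytic in time \cite{Gam94, Ser95, Shn12, FZ14, CVW15}. In a bounded domain the trajectories are as regular as the wall \cite{Kat00, GST12}. Besse and Frisch \cite{BF17}, whose paper is our starting point, proved this constructively in a wide family of ultradifferentiable classes. Part of the phenomenon survives below the Lipschitz threshold. Bounded vorticity gives Gevrey trajectories \cite{Gam94, Sue11}, which are generically not analytic \cite{LZ26}. A velocity that is H\"older continuous with every exponent less than one gives $\mathscr C^\infty$ trajectories \cite{Ise13, LZ26}.

In all these results, regularity in time is a conclusion. We ask what follows when it is the only hypothesis. There are two questions, one for each limitation of the classical theory.

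The first is whether regular particle motion restores determinism, and how much regularity is needed. We prove that quasi-analyticity suffices for arbitrary finite-energy data, and that no Gevrey class beyond the analytic one suffices in general. The positive statement has a short proof. Most of the paper is devoted to the negative one. In view of Refs.~\cite{Coi26, LZ26}, one does not expect $\mathscr C^\infty$ trajectories to give uniqueness. But the available bounds for non-Lipschitz flows with bounded or unbounded vorticity do not go below the Gevrey index $2$ (see Remark~1.5 of Ref.~\cite{LZ26}). To reach every index $s>1$ we need instabilities that are arbitrarily fast and yet never saturate nonlinearly.

The second question is whether the trajectories detect blow-up. The search for singularities is a principal motivation of the Cauchy--Lagrangian method \cite{PZF16, BF17}, which sums the time-Taylor series of the Lagrangian map and estimates its radius of convergence from $L^p$ norms. As noted in Sec.~2.2 of Ref.~\cite{PZF16}, the series may converge beyond the interval on which the spatial smoothness of its sum is guaranteed. We prove that convergence in $L^1$ already forces that smoothness.

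Three older ideas are used. Building a solution that vanishes to infinite order, by handing it from one scale to the next in accumulating intervals, goes back to counterexamples to unique continuation such as that of Pli\'s \cite{Pli61}; see Ref.~\cite{CP25} for the Navier--Stokes equations. Replacing a force by the centrifugal effect of motion in extra dimensions is the analogy between swirl and buoyancy, exploited on warped products by Tao \cite{Tao20}. Trading analyticity in one variable for regularity in another by means of harmonic measure is the method of Bernstein and Siciak for separately analytic functions \cite{Sic69}.

The paper is organized as follows. Sec.~\ref{s:result} sets up the framework (Sec.~\ref{ss:def}) and states the results (Sec.~\ref{ss:thm}). Sec.~\ref{s:pos} proves the uniqueness theorem and the blow-up criterion. Sec.~\ref{s:neg} proves non-uniqueness in four steps: reduction to an ordinary differential equation (Sec.~\ref{ss:ode}), construction of one amplification stage (Sec.~\ref{ss:stage}), convergence and Gevrey estimates (Sec.~\ref{ss:conv}), and removal of the force (Sec.~\ref{ss:lift}). Open problems are discussed in Sec.~\ref{s:concl}.

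\section{Consequences of the smoothness of trajectories for an incompressible ideal fluid}
\label{s:result}

We first define a notion of flow that involves no space derivative of the Lagrangian map. We then state the theorems.

\subsection{Notation and functional framework}
\label{ss:def}

Let $\mathfrak B$ be a Banach space and $M=\{M_k\}_{k\ge0}$ a sequence of positive numbers. The class $\mathcal C\{M\}([0,T];\mathfrak B)$ consists of the smooth maps $h:[0,T]\to\mathfrak B$ such that, for some $C$,
\[
\sup_{t\in[0,T]}\|\partial_t^kh(t)\|_{\mathfrak B}\le C^{k+1}\,k!\,M_k,\qquad k\ge0 .
\]
The weight $M_k=k!^{s-1}$ gives the Gevrey class $G^s$, and $G^1$ is the analytic class. A class is \emph{quasi-analytic} if its scalar elements are determined by their derivatives at one point. For log-convex $M$, the Denjoy--Carleman theorem states that this holds exactly when $\sum_k M_k/((k+1)M_{k+1})=\infty$ \cite{Rud87}. In particular, $G^s$ with $s\ge1$ is quasi-analytic only for $s=1$.

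The fluid domain $\Omega$ is either a bounded Lipschitz domain of $\R^d$ with the Euclidean metric, or the torus $\T^d=(\R/2\pi\Z)^d$ with a smooth Riemannian metric. We write $g$ for the metric, $\mu$ for its volume and $\Gamma$ for its Christoffel symbols. We set $\fL=L^2(\Omega;\R^d)$ if the metric is Euclidean and $\fL=L^3(\Omega;\R^d)$ otherwise. The particle label is $a$, and a dot denotes the time derivative at fixed $a$. On the torus, statements about a map $X$ refer to the periodic $\R^d$-valued displacement $X-a$.

\begin{definition}
\label{def:sol}
Let $v_0\in\fL$ and $f\in\mathscr C([0,T];\fL)$. A Lagrangian solution with initial velocity $v_0$ and force $f$ is a map $X\in\mathscr C^2([0,T];\fL)$, with values in $\overline\Omega$, such that $X(0,a)=a$, $\dot X(0,a)=v_0(a)$ and, for every $t$:
\begin{itemize}
\item[i)] for every smooth function $\chi$ on $\overline\Omega$,
\begin{equation}
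\label{incomp}
\int_\Omega\chi(X(t,a))\,d\mu(a)=\int_\Omega\chi\,d\mu;
\end{equation}
\item[ii)] for every smooth divergence-free field $\varphi$ with compact support in $\Omega$,
\begin{equation}
\label{newton}
\int_\Omega g_X\big(\ddot X+\Gamma_X(\dot X,\dot X)-f(t,a),\ \varphi(X)\big)\,d\mu(a)=0 .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
Condition \eqref{incomp} says that $X(t,\cdot)$ preserves volume; it includes the impermeability of the wall. Condition \eqref{newton} is Newton's law with the pressure eliminated. The force is prescribed per particle, as buoyancy is in the Boussinesq equations. We do not require $X(t,\cdot)$ to be continuous or invertible. When it is invertible and $f=0$, differentiating $\int g_X(\dot X,\varphi(X))\,d\mu$ shows that $v=\dot X\circ X^{-1}$ is a weak solution of the Euler equations in the usual sense.
\end{remark}

\subsection{Main theorems}
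\label{ss:thm}

The first two results locate the threshold for determinism.

\begin{theorem}
\label{thm:uniq}
Two Lagrangian solutions in $\mathscr C^\infty([0,T];\fL)$ with the same initial velocity and the same force have the same time-Taylor series at $t=0$. Consequently, each quasi-analytic class $\mathcal C\{M\}([0,T];\fL)$ contains at most one Lagrangian solution with given $v_0$ and $f$.
\end{theorem}

\begin{theorem}
\label{thm:nonuniq}
For every $s>1$ there is a time $T>0$ such that the following hold.
\begin{itemize}
\item[a)] There are a Riemannian metric on $\T^9$, of Gevrey class $s$, and an initial velocity belonging to $\mathscr C^{0,\gamma}$ for all $\gamma<1$, for which the unforced Euler equations have two Lagrangian solutions in $G^s([0,T];L^\infty)$. Both consist of homeomorphisms, and their velocity fields are different.
\item[b)] On the flat torus $\T^2$ there is a force $f\in G^s([0,T];L^\infty)$ which is a gradient at every time, so that the fluid can remain at rest, and for which there is a second Lagrangian solution with $v_0=0$. This solution consists of diffeomorphisms and belongs to $G^s([0,T];H^3)$.
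\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:uniq} is a selection principle. For example, the shear flow $v_0=(U(a_2),0,W(a_1,a_2))$ on $\T^3$, with arbitrary square-integrable $U$ and $W$ \cite{BT10}, has the solution $X=a+tv_0(a)$. This is therefore its only quasi-analytic evolution. In particular, among the infinitely many admissible solutions issued from a flat vortex sheet \cite{Sze11}, only the steady one has a quasi-analytic Lagrangian map. Theorem~\ref{thm:uniq} does not contain Yudovich's theorem, since flows with bounded vorticity need not have analytic trajectories \cite{LZ26}.
\end{remark}

We turn to blow-up. Let $\Omega$ be the flat torus $\T^3$ or a smooth bounded domain of $\R^3$, let $f=0$, and let $v_0\in\mathscr C^{1,\gamma}(\overline\Omega)$, $0<\gamma<1$, be divergence-free and tangent to the boundary. We use two known facts.

First, there is a maximal classical solution $v$, which is bounded in $\mathscr C^{1,\gamma}$ together with its Lagrangian map $X$ on compact subsets of $[0,T_*[$. If $T_*<\infty$, then $\nabla v$ is unbounded on $[0,T_*[\,\times\Omega$, because a bound on $\nabla v$ propagates the H\"older norm of the vorticity (see, e.g., \cite{MB02, Kat00}). Second, on the torus or if $\partial\Omega$ is analytic, $X$ is analytic from $[0,T_*[$ to $\mathscr C^{1,\gamma}(\overline\Omega)$ \cite{FZ14, GST12, BF17}.

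\begin{theorem}
\label{thm:blow}
Suppose that $T_*<\infty$, and let $U$ be a relatively open subset of $\overline\Omega$. Assume that there is a holomorphic $L^1(U)$-valued function, on a disc centred at $T_*$, which coincides with $X$ at the real points $t<T_*$ of this disc. Then $\nabla v(t,X(t,a))$ remains bounded as $t\to T_*$, uniformly for $a$ in compact subsets of $U$. In particular, no such continuation exists for $U=\overline\Omega$.
\end{theorem}

\begin{corollary}
\label{cor:radius}
Let $\Omega$ be the torus or have an analytic boundary. Let $R(t)$ be the radius of convergence in $L^p(\Omega)$, for a fixed $1\le p\le\infty$, of the time-Taylor series of $X$ at $t<T_*$.
\begin{itemize}
\item[i)] We have $0<R(t)\le T_*-t$. For any $0<\theta<1$, the times $t_0=0$, $t_{n+1}=t_n+\theta\min\{1,R(t_n)\}$ increase to $T_*$, whether it is finite or not.
\item[ii)] If $v_0\in\mathscr C^\infty(\overline\Omega)$, then $R(t)$ is also the radius of convergence in every $\mathscr C^k(\overline\Omega)$.
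\item[iii)] If some Lagrangian solution with initial velocity $v_0$ belongs to $G^1([0,T];L^2)$, then $T<T_*$ and this solution is the classical one.
\end{itemize}
\end{corollary}

\section{Proof of Theorems \ref{thm:uniq} and \ref{thm:blow}}
\label{s:pos}

\subsection{Uniqueness of the formal time series}

Let $X$ and $Y$ be as in Theorem~\ref{thm:uniq}. Suppose that their Taylor series differ, and let $n\ge2$ be the first index for which $W=\partial_t^n(X-Y)(0)$ is not zero. Then, in $\fL$,
\[
X-Y=\frac{t^n}{n!}W+o(t^n),\qquad \dot X-\dot Y=O(t^{n-1}),\qquad \ddot X-\ddot Y=\frac{t^{n-2}}{(n-2)!}W+o(t^{n-2}).
\]
Take $\chi$ smooth on the torus, or in $\mathscr C_c^\infty(\R^d)$ for a bounded domain. By \eqref{incomp},
\[
0=\int_\Omega (X-Y)\cdot\int_0^1\nabla\chi\big(\theta X+(1-\theta)Y\big)\,d\theta\,d\mu .
\]
The inner integral tends to $\nabla\chi(a)$ in $L^2$ as $t\to0$. Dividing by $t^n$, we find that $W$ is orthogonal to all smooth gradients.

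Next, let $\Phi=g\varphi$, with $\varphi$ as in \eqref{newton}, and let $\Theta$ be the field of bilinear forms $\Phi\cdot\Gamma$. Both are bounded and Lipschitz. Subtracting the two equations \eqref{newton} gives
\[
\int(\ddot X-\ddot Y)\cdot\Phi(X)\,d\mu=-\int(\ddot Y-f)\cdot\big(\Phi(X)-\Phi(Y)\big)\,d\mu-\int\big(\Theta_X(\dot X,\dot X)-\Theta_Y(\dot Y,\dot Y)\big)\,d\mu .
\]
The first integral on the right is $O(t^n)$. The second is absent in the Euclidean case, and is otherwise $O(t^{n-1})$ by H\"older's inequality in $L^3$. Dividing by $t^{n-2}$, we find that $W$ is orthogonal to $\varphi$.

By the Helmholtz--Hodge decomposition, the gradients of $H^1$ functions and the fields $\varphi$ span a dense subspace of $L^2$. Smooth functions are dense in $H^1$ of a Lipschitz domain. Hence $W=0$, a contradiction. If $X$ and $Y$ are in a quasi-analytic class, then for any bounded field $\psi$ the function $\int(X-Y)\cdot\psi\,d\mu$ is in this class and vanishes to infinite order at $t=0$. It is thus identically zero, which proves Theorem~\ref{thm:uniq}.

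\begin{remark}
The argument can be made constructive. Let the metric be Euclidean, $f=0$ and $X\in\mathscr C^\infty([0,T];L^\infty)$, with Taylor series $a+\sum_{n\geq1}\xi^{(n)}t^n$. Expanding \eqref{incomp} and \eqref{newton} gives
\begin{align*}
\int\xi^{(n)}\cdot\nabla\chi&=-\sum_{k\ge2}\frac1{k!}\sum_{n_1+\dots+n_k=n}\int D^k\chi\,[\xi^{(n_1)},\dots,\xi^{(n_k)}],\\
\int\xi^{(n)}\cdot\varphi&=-\sum_{k\ge1}\frac1{k!}\sum_{n_0+\dots+n_k=n}\frac{n_0(n_0-1)}{n(n-1)}\int\xi^{(n_0)}\cdot D^k\varphi\,[\xi^{(n_1)},\dots,\xi^{(n_k)}]
\end{align*}
for $n\ge2$, all the indices $n_i$ being positive. These relations play the role of those in Refs.~\cite{FZ14, BF17}. They contain neither derivatives of the coefficients nor a defining function of the boundary.
\end{remark}

\subsection{Propagation of spatial regularity}

We prove Theorem~\ref{thm:blow}. Let $\chi$ be a smooth cut-off with compact support in $U$. Set $h(z)=\chi\,(X(z)-a)$, where $z$ is the complex time, $|z-T_*|<\rho$. After reducing $\rho$, we may assume that $\rho<T_*$ and that $h$ is bounded in $L^1$. In a bounded domain we extend $h$ to $\R^3$ by a linear extension operator that is bounded on $L^1$ and on the H\"older spaces.

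Let $\Delta_j$ be the Littlewood--Paley blocks, and let $T_*-\rho/8<t_0<T_*$. Bernstein's inequality and the classical bound on $[0,t_0]$ give
\[
\|\Delta_jh(z)\|_{L^\infty}\le C\,2^{3j}\quad\text{if }|z-t_0|\le\rho/2,\qquad
\|\Delta_jh(t)\|_{L^\infty}\le C_{t_0}2^{-(1+\gamma)j}\quad\text{if }t\in[t_0-\rho/2,t_0].
\]
Remove the segment $[t_0-\rho/2,t_0]$ from the disc $|z-t_0|<\rho/2$, and let $\omega(z)$ be the harmonic measure of the circle in this slit disc. The square root maps the slit disc onto a half-disc. This shows that $\omega(z)\le C(|z-t_0|/\rho)^{1/2}$, with an absolute constant.

For each $a$, the function $\log|\Delta_jh(z)(a)|$ is subharmonic. The two-constants theorem \cite{Ran95} therefore yields
\begin{equation}
\label{twoconst}
\|\Delta_jh(z)\|_{L^\infty}\le C'_{t_0}\,2^{-j\,[\,1+\gamma-(4+\gamma)\,\omega(z)\,]}.
\end{equation}
Fix $t_0$ so close to $T_*$ that $(4+\gamma)\,\omega\le\gamma/2$ on the disc $|z-t_0|\le2(T_*-t_0)$. By \eqref{twoconst}, $h$ is bounded in $\mathscr C^{1,\gamma/2}$ on this disc, whose interior contains $T_*$. Cauchy's formula then bounds $\dot h$ in $\mathscr C^{1,\gamma/2}$ on $[t_0,T_*]$. Since $(Dv)\circ X=D\dot X\,(DX)^{-1}$ and $\det DX=1$, Theorem~\ref{thm:blow} follows.

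We now prove Corollary~\ref{cor:radius}. If $R(t)>T_*-t$, the sum of the series equals $X$ on $[t,T_*[$ by analyticity, and it continues $X$ near $T_*$. This contradicts Theorem~\ref{thm:blow}. As $R$ is bounded below on compact subsets of $[0,T_*[$, item i) follows.

For ii), $X$ is bounded in each $\mathscr C^k$ on a short real segment starting at $t$. We use the two-constants theorem in a disc $|z-t|<R'$, $R'<R(t)$, with this segment removed. On any smaller concentric disc, the harmonic measure of the segment is at least some $\omega_0>0$. Hence $\|\Delta_jh(z)\|_{L^\infty}\le C_k2^{j(3-k\omega_0)}$ there for all $k$, with $\chi=1$. Cauchy's estimates give ii).

For iii), Theorem~\ref{thm:uniq} identifies the given solution with $X$ as long as both exist. If $T_*\le T$, this again contradicts Theorem~\ref{thm:blow}.

\section{Proof of Theorem \ref{thm:nonuniq}}
\label{s:neg}

We place in a fluid at rest a sequence of very small discs $D_j$. During a short time interval $I_j$, a gradient force makes the equilibrium in $D_j$ strongly unstable. The disc amplifies the potential flow left by $D_{j+1}$ and leaves a stronger one for $D_{j-1}$. The intervals accumulate at $t=0$, so that motion arises from exactly zero data. Each instability is switched off while its amplitude is still exponentially small. This is why the trajectories are almost analytic.

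\subsection{Reduction to an ordinary differential equation}
\label{ss:ode}

Until Sec.~\ref{ss:lift} we work on the flat torus $\T^2$. We write $\|\cdot\|_k$ for the $H^k$ norm and $\langle\cdot,\cdot\rangle$ for the bilinear $L^2$ pairing. The Leray projector is $\PP$; it preserves constant fields. Recall that $H^2$ and $H^3$ are algebras and that $H^3\subset\mathscr C^1$.

Fix $1<s_0<s$ and a function $\beta$ of class $G^{s_0}$, with $0\le\beta\le1$, supported in $[-\frac1{10},\frac1{10}]$ and equal to $1$ near $0$. Fix a radial function $\Pi\in\mathscr C_c^\infty(\{|a|<1\})$ such that
\[
|\nabla^2\Pi|\le1\ \text{ in operator norm},\qquad \nabla^2\Pi=-{\rm Id}\ \text{ for }|a|\le\tfrac14 .
\]
It suffices to take $\Pi'(\rho)=-\rho$ for $\rho\le\frac14$ and to bring $\Pi'$ back to zero with $|\Pi''|\le1$. We also need finitely many other profiles.

\begin{lemma}
\label{lem:prof}
There are $c>0$ and a finite set $\mathcal F\subset\mathscr C_c^\infty(\{|a|<\frac14\})$, with $|\nabla^2\Delta\Psi|\le\frac12$ for $\Psi\in\mathcal F$, such that for all real quadratic forms $l$, $l'$ on $\R^2$,
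\[
\max_{\Psi\in\mathcal F}\Big|\int\nabla l(\partial)\Psi\cdot\nabla l'(\partial)\Psi\Big|\ge c\,|l|\,|l'| .
\]
\end{lemma}

\begin{proof}
Given $l$, $l'$ of norm one, choose $k\in\R^2$ with $l(k)l'(k)\ne0$. The integral does not vanish for $\Psi=\psi(a)\cos(Nk\cdot a)$, where $\psi\neq0$ is a cut-off and $N$ is large. The same $\Psi$ serves for all nearby pairs $(l,l')$. We conclude by compactness, and multiply each $\Psi$ by a small constant.
\end{proof}

Let $j_0$ be a large integer. For $j\ge j_0-1$ we set
\[
L_j=2^j,\quad \ell_j=j^{-2},\quad r_j=e^{-L_j/1000},\quad t_j=\sum_{i\ge j}\ell_i,\quad I_j=[t_{j+1},t_j],\quad c_j=(1/j,0),
\]
and $T=t_{j_0}$. Let $D_j\subset B_j$ be the discs of centre $c_j$ and radii $r_j$ and $\ell_j/20$. The $B_j$ are disjoint. Write $\beta_{j,\tau}(t)=\beta((t-t_{j+1})/\ell_j-\tau)$. For $j\ge j_0$, the disc $D_j$ carries two potentials $\pi_{j,n}$, with time factors $b_{j,n}$:
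\begin{alignat*}{2}
\pi_{j,0}(a)&=r_j^2\,\Pi\big((a-c_j)/r_j\big),&\qquad b_{j,0}&=\sigma_j^2\,\beta_{j,1/2},\\
\pi_{j,1}(a)&=r_j^2\,(\Delta\Psi_j)\big((a-c_j)/r_j\big),&\qquad b_{j,1}&=\varepsilon_j\,\beta_{j,\tau_j}+\varepsilon_j'\,\beta_{j,4/5}.
\end{alignat*}
The parameters will be chosen in the compact set
\begin{equation}
\label{param}
1\le\sigma_j\le C_0L_j/\ell_j,\qquad \tfrac3{20}\le\tau_j\le\tfrac14,\qquad 0\le\varepsilon_j,\varepsilon_j'\le1,\qquad \Psi_j\in\mathcal F,
\end{equation}
where $C_0$ depends only on $\beta$. Thus $I_j$ contains three separate pulses. In chronological order, we call them the \emph{receiver} ($\varepsilon_j$), the \emph{amplifier} ($\sigma_j^2$) and the \emph{emitter} ($\varepsilon'_j$).

We treat both parts of the theorem at once with a parameter $\lambda$, equal to $1$ for a) and to $0$ for b). We seek a displacement $\xi$ and a pressure $q$ such that
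\begin{equation}
\label{model}
\det({\rm Id}+D\xi)=1,\qquad \ddot\xi+(\nabla q)(t,a+\xi)=F,
\end{equation}
where
\begin{equation}
\label{force}
F=\sum_{j,n}\Big[b_{j,n}(S)\nabla\pi_{j,n}+\lambda\,b_{j,n}'(S)\,\big(\pi_{j,n}+\xi_1\partial_1\pi_{j,n}\big)\,e_2\Big],\qquad S=t+\lambda(a_2+\xi_2).
\end{equation}
For $\lambda=0$, $F$ is a prescribed gradient. For both values of $\lambda$, $\xi=0$ is a solution, with $q=\sum b_{j,n}(t+\lambda a_2)\pi_{j,n}$. We shall prove the following.

\begin{proposition}
\label{prop:null}
Let $\lambda\in\{0,1\}$. If $j_0$ is large, the parameters can be chosen so that \eqref{model}--\eqref{force} has a solution $\xi\not\equiv0$ on $]0,T]$ with
\begin{equation}
\label{gevrey}
\|\partial_t^k\xi(t)\|_3\le C^{k+1}\,k!^s\,e^{-L_j/4},\qquad t\in I_j,\quad j\ge j_0,\quad k\ge0 .
\end{equation}
\end{proposition}

On $I_j$ we shall always have $|\xi|\le Ce^{-0.4L_j}$. Only the terms of index $j$ then contribute to \eqref{force}. Indeed, on $D_i$ we have
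\begin{equation}
\label{sep}
S<t_{i+1}+\ell_i/20\quad\text{if }i<j,\qquad\quad S>t_{j+1}-\ell_{j+1}/10\quad\text{if }i>j,
\end{equation}
so that $S$ lies outside the supports of the $b_{i,n}$. We drop the index $j$ when working on one interval. The notation $A\lesssim B$ means $A\le L^CB$, where $C$ does not depend on $j$ or on the parameters. In particular $\sigma\lesssim1$ and $\ell^{-1}\lesssim1$.

To eliminate the pressure we use Weber's form of the Cauchy invariants. Our unknown is the pair of divergence-free fields
\[
y=(\zeta,m),\qquad \zeta=\PP\xi,\qquad m=\PP\big(({\rm Id}+D\xi)^T\dot\xi\big).
\]
For scalar functions $h$ and $h'$, the curl of $h\nabla h'$ involves only first derivatives. Hence
\begin{equation}
\label{bilin}
\|\PP(h\nabla h')\|_3\le C\|h\|_3\|h'\|_3 .
\end{equation}
The constraint in \eqref{model} reads $\xi=\zeta-\nabla\Delta^{-1}\det D\xi$. By the implicit function theorem, its small solutions are given by a holomorphic map $\zeta\mapsto\xi=\zeta+O(\|\zeta\|_3^2)$ in $H^3$. By \eqref{bilin}, the relation $m=\dot\zeta+\PP(D\xi^T\dot\xi)$ can then be solved holomorphically for $\dot\zeta=m+O(\|y\|_3^2)$.

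The field $D\dot\xi^T\dot\xi$ is a gradient. The second equation of \eqref{model} is thus equivalent to $\dot m=\PP(({\rm Id}+D\xi)^TF)$. After discarding the gradient of $\sum_n b_n(S)\pi_n$, this becomes
\begin{equation}
\label{mdot}
\dot m=\sum_n\PP\Big(b_n(S)\,D\xi^T\nabla\pi_n+\lambda\,b_n'(S)\,\xi_1\,\partial_1\pi_n\,(e_2+\nabla\xi_2)\Big).
\end{equation}
We have $\|\nabla\pi_n\|_3\le Cr^{-1}$. Using \eqref{bilin} again, we obtain a smooth ordinary differential equation near the origin of $H^3\times H^3$:
\begin{equation}
\label{ode}
\dot\zeta=m+N_1(y),\qquad \dot m=\cL(t)\zeta+N_2(t,y),\qquad \|N_1\|_3+\|N_2\|_3\lesssim r^{-1}\|y\|_3^2 .
\end{equation}
Its linear part is given, with $b_n$ and $b_n'$ evaluated at $t+\lambda a_2$, by
\begin{align}
\cL u&=\sum_n\PP\big(b_n\,Du^T\nabla\pi_n+\lambda\,b_n'\,u_1\,\partial_1\pi_n\,e_2\big)\label{L1}\\
&=-\PP(Hu),\qquad H=\sum_n\big(b_n\nabla^2\pi_n+\lambda\,b_n'\,\partial_2\pi_n\,e_2\otimes e_2\big).\label{L2}
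\end{align}
The two expressions differ, before projection, by the gradient of $\sum_n b_n\,u\cdot\nabla\pi_n$. By \eqref{L2}, $\cL$ is symmetric on divergence-free fields, and the curl of $\cL u$ is supported in $D$.

Finally, we freeze at the centre $c$ the slowly varying factors in \eqref{L1}. Since $\|\nabla\pi_n\|_0\le Cr^2$, we get
\begin{equation}
\label{frozen}
\Big\|\cL u-\sum_n\PP\big(K_{b_n}[u]\,\nabla\pi_n\big)\Big\|_0\lesssim r^3\|u\|_{\mathscr C^2(D)},
\end{equation}
where
\[
K_b[u]=b(t)\,Du(c)^T+\lambda\,b'(t)\,u_1(c)\,e_2\otimes e_1 .
\]
The matrix $K_b[u]$ is traceless when $u$ is divergence-free. Estimate \eqref{frozen} also holds for each pulse separately.

\subsection{Construction of one amplification stage}
\label{ss:stage}

Growth is measured by the nondecreasing function $\Lambda$ defined by
\[
\ddot\Lambda=b_0(t)\Lambda,\qquad \Lambda(t_{j+1})=1,\qquad \dot\Lambda(t_{j+1})=0 .
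\]
We call $G=\Lambda(t_j)$ the gain. The Green function of this equation is
\begin{equation}
\label{green}
\mathcal K(t,t')=\Lambda(t)\Lambda(t')\int_{t'}^t\Lambda^{-2}\ \le\ \ell\,\frac{\Lambda(t)}{\Lambda(t')},\qquad t'\le t .
\end{equation}
The next lemma shows that no perturbation grows essentially faster than $\Lambda$. The suprema in it are taken over $I_j$, or over any initial part of $I_j$.

\begin{lemma}
\label{lem:lin}
Allow $\varepsilon$ and $\varepsilon'$ to be complex, of modulus at most one. If $\ddot u=\cL u+h$ with zero data at $t_{j+1}$, then
\begin{equation}
\label{lin0}
\sup\,\|u\|_0/\Lambda\ \le\ \sup\,\|h\|_0/\Lambda .
\end{equation}
If $\dot\zeta=m+h_1$ and $\dot m=\cL\zeta+h_2$, then
\begin{equation}
\label{lin3}
\sup\,\|y\|_3/\Lambda\ \lesssim\ r^{-3}\Big(\|y(t_{j+1})\|_3+\sup\,\|(h_1,h_2)\|_3/\Lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Au=-\PP(\nabla^2\pi_0\,u)$. In $L^2$ we have $\|A\|\le1$ and, by \eqref{L2}, $\|\cL-b_0(t)A\|\le\frac12+L^Cr\le1$. Comparison of Volterra equations gives $\|u\|_0\le Z$, where $\ddot Z=b_0Z+Z+\|h\|_0$ with zero data. By \eqref{green},
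\[
\sup Z/\Lambda\le\ell^2\big(\sup Z/\Lambda+\sup\|h\|_0/\Lambda\big),
\]
which gives \eqref{lin0}.

Now put $\|u\|_*=\sum_{k=0}^3r^k\|u\|_k$. We have $|\nabla^kH|\lesssim r^{-k}$, so that $\|\cL u\|_*\lesssim\|u\|_*$. Differentiate the equation for $u$ in space and apply \eqref{lin0} to the derivatives of order $1$, $2$, $3$ in turn. This gives $\sup\|u\|_*/\Lambda\lesssim\sup\|h\|_*/\Lambda$. We apply it to $u=\zeta-\bar\zeta$, where
\[
\bar\zeta=\zeta(t_{j+1})+(t-t_{j+1})\,m(t_{j+1})+\int_{t_{j+1}}^th_1,
\]
with $h=\cL\bar\zeta+h_2$. We then integrate the equation for $m$. Since $r^3\|u\|_3\le\|u\|_*\le4\|u\|_3$, we obtain \eqref{lin3}.
\end{proof}

The signal received by $D_j$ is measured by
\[
E_j(\zeta,m)=|D\zeta(c_j)|+|Dm(c_j)|+\lambda\big(|\zeta_1(c_j)|+|m_1(c_j)|\big).
\]

\begin{definition}
A real state $y$ is $j$-admissible if $y=y^\flat+y^\sharp$, where the two fields in $y^\flat$ are divergence-free on $\T^2$ and irrotational in $B_j$, and
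\begin{gather*}
e^{-1.01L_j}\le E_j(y^\flat)\le e^{-0.99L_j},\qquad \|y^\flat\|_{-4}\le r_j^{-1/4}E_j(y^\flat),\\
\|y^\flat\|_3\le e^{-0.9L_j},\qquad \|y^\sharp\|_3\le e^{-1.2L_j}.
\end{gather*}
\end{definition}

\begin{lemma}
\label{lem:stage}
Let $y(t_{j+1})$ be $j$-admissible, with $j\ge j_0$. The parameters \eqref{param} can be chosen so that the solution of \eqref{ode} exists on $I_j$, satisfies $\|y\|_3\le e^{-0.48L_j}$ there, and $y(t_j)$ is $(j-1)$-admissible.
\end{lemma}

\begin{proof}
Write $E=E_j(y^\flat)$. The gain depends continuously on $\sigma$ and lies between $\cosh(\kappa\sigma\ell)$ and $\cosh(\sigma\ell)$, where $\kappa>0$ depends only on $\beta$. We can thus choose $\sigma$ in the range \eqref{param} so that
\begin{equation}
\label{gain}
r^4GE=e^{-L/2},\qquad\text{which implies}\qquad e^{0.49L}\le G\le e^{0.52L}.
\end{equation}
Let $u=\zeta^\flat+(t-t_{j+1})m^\flat$ be the free motion issued from $y^\flat$. The solution of the linearized equation with data $y^\flat$ is $u+\eta$, where
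\[
\ddot\eta=\cL\eta+\cL u,\qquad \eta(t_{j+1})=\dot\eta(t_{j+1})=0 .
\]
The pair $y^{\rm out}=(\eta,\dot\eta)(t_j)$ is irrotational outside $D$. It will be the main part of the new state.

\medskip
\noindent{\it Step 1: upper bounds.} In this step $\varepsilon$ and $\varepsilon'$ may be complex, of modulus at most one. The field $u$ is harmonic in $B_j$. Interior estimates give $\|u\|_{\mathscr C^3(D)}\lesssim\|u\|_{-4}\lesssim r^{-1/4}E$. By \eqref{frozen} and \eqref{L2},
\[
\|\cL u\|_0\lesssim r^2E,\qquad \|\cL u\|_3\lesssim r^{-3}E .
\]
Lemma~\ref{lem:lin} then yields
\begin{equation}
\label{etabound}
\|\eta\|_0\lesssim r^2E\Lambda,\qquad \|(\eta,\dot\eta)\|_3\lesssim r^{-6}E\Lambda\le r^{-10}e^{-L/2}=e^{-0.49L}.
\end{equation}
For a divergence-free $z\in H^4$, \eqref{frozen} gives $\|\cL z\|_0\lesssim r^2\|z\|_4$. By the symmetry of $\cL$,
\[
|\langle\ddot\eta,z\rangle|\le|\langle\eta,\cL z\rangle|+|\langle\cL u,z\rangle|\lesssim(r^4G+r^2)\,E\,\|z\|_4 .
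\]
Since $y^{\rm out}$ is harmonic in $B_{j-1}$, it follows that
\begin{equation}
\label{upper}
E_{j-1}(y^{\rm out})\lesssim\|y^{\rm out}\|_{-4}\lesssim e^{-L/2}.
\end{equation}

\medskip
\noindent{\it Step 2: the transmitted signal.} Let $\psi$ be a radial mollifier, of integral one, centred at $c_{j-1}$ and scaled to the disc $B_{j-1}$. From now on $z=-\PP(\partial_1\psi\,e_1)$, so that $\|z\|_4\lesssim1$. By the mean value property,
\[
Q(\varepsilon,\varepsilon'):=\langle\dot\eta(t_j),z\rangle=\partial_1\dot\eta_1(t_j,c_{j-1}).
\]
Let $\mathcal G$ be the Green function of the Laplacian on $\T^2$. It differs from $\frac1{2\pi}\log|a|$ by a function that is smooth near $0$. The mean value property also gives
\begin{equation}
\label{zlow}
\partial_1z_1(c_j)=\partial_1^4\mathcal G(c_j-c_{j-1})=-\frac{3}{\pi\,|c_j-c_{j-1}|^4}+O(1),
\end{equation}
whose modulus exceeds $1$.

The function $Q$ is entire. We compute its mixed derivative at the origin, which isolates the signal that has passed through the receiver, the amplifier and the emitter. Write $\cL=\cL^{\rm a}+\varepsilon\cL^{\rm r}+\varepsilon'\cL^{\rm e}$, according to the three pulses. We have $Q=\int\langle\cL(u+\eta),z\rangle\,dt$, and the pulses act one after the other. Therefore
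\begin{equation}
\label{mixed}
\partial_\varepsilon\partial_{\varepsilon'}Q(0,0)=\int_{I_j}\langle\vartheta,\cL^{\rm e}z\rangle\,dt,\qquad\text{where}\quad \ddot\vartheta=\cL^{\rm a}\vartheta+\cL^{\rm r}u
\end{equation}
and $\vartheta$ has zero data.

To a traceless matrix $K$ we associate the quadratic form $l_K(k)=k_1(Kk)_2-k_2(Kk)_1$. This is a linear bijection onto the quadratic forms. Since $\PP\Delta=\nabla^\perp{\rm curl}$, we have
\begin{equation}
\label{compact}
\PP(K\nabla\pi_1)=r\,\big(\nabla^\perp l_K(\partial)\Psi\big)\big((a-c)/r\big).
\end{equation}
This field is divergence-free and supported where $\nabla^2\pi_0=-{\rm Id}$. It is therefore an eigenvector of $A$ with eigenvalue $1$, and it grows at the largest rate allowed by Lemma~\ref{lem:lin}.

Let $K^{\rm r}(t)=K_{\beta_\tau}[u(t)]$ and $K^{\rm e}(t)=K_{\beta_{4/5}}[z]$. Then
\[
\tilde\vartheta(t)=\int_{t_{j+1}}^t\mathcal K(t,t')\,\PP\big(K^{\rm r}(t')\nabla\pi_1\big)\,dt'
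\]
solves $\partial_t^2\tilde\vartheta=b_0A\tilde\vartheta+\PP(K^{\rm r}\nabla\pi_1)$, and $\|\tilde\vartheta\|_0\lesssim r^2E\Lambda$. In $L^2$ we have $\|\cL^{\rm a}-b_0A\|\lesssim r$. From \eqref{frozen} and \eqref{lin0} we get $\|\vartheta-\tilde\vartheta\|_0\lesssim r^{11/4}E\Lambda$.

After the amplifier, $\Lambda$ is affine and positive, so that $\Lambda\ge G/4$ from the start of the emitter onwards. Before the amplifier, $\Lambda=1$. Hence, for $t$ in the emitter and $t'$ in the receiver,
\[
\mathcal K(t,t')=\Lambda(t)\,w(t')+O(1/G),\qquad w(t')=\int_{t'}^{t_j}\Lambda^{-2}.
\]
Before the amplifier, $w$ is affine with slope $-1$, and $0\le w\le\ell$. We insert these approximations in \eqref{mixed}, and use \eqref{frozen} for $\cL^{\rm e}z$ together with \eqref{compact}. The result is
\begin{equation}
\label{main}
\Big|\partial_\varepsilon\partial_{\varepsilon'}Q(0,0)-r^4\int\nabla l_{K^{\rm in}}(\partial)\Psi\cdot\nabla l_{K^{\rm out}}(\partial)\Psi\Big|\lesssim r^{19/4}GE,
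\end{equation}
where $K^{\rm in}=\int wK^{\rm r}dt$ and $K^{\rm out}=\int\Lambda K^{\rm e}dt$.

\medskip
\noindent{\it Step 3: choice of the remaining parameters.} The $(1,1)$ entry of $K^{\rm out}$ is $\partial_1z_1(c)\int\beta_{4/5}\Lambda\,dt$. By \eqref{zlow}, $|K^{\rm out}|\gtrsim G$. For the other matrix, an integration by parts gives
\[
K^{\rm in}=\int\beta_\tau(t)\,\mathcal P(t)\,dt,\qquad \mathcal P=w\,Du(c)^T-\lambda\,\frac{d}{dt}\big(w\,u_1(c)\big)\,e_2\otimes e_1 .
\]
Here $\mathcal P$ is a matrix polynomial in $t$ of degree at most two. Let $|\mathcal P|$ be the norm of its coefficients in the variable $t-t_{j+1}$.

Since $u$ is irrotational, $Du(c)$ is symmetric. The antisymmetric part of $\mathcal P$ thus controls $\lambda\frac{d}{dt}(wu_1(c))=\lambda(w\dot u_1(c)-u_1(c))$, whose derivative is $-2\lambda\dot u_1(c)$. So it controls $\lambda\dot u_1(c)$ and $\lambda u_1(c)$. The symmetric part then controls $w\,Du(c)$, and hence the affine function $Du(c)$. This shows that $|\mathcal P|\gtrsim E$.

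Convolution with $\beta$ is injective on polynomials of degree at most two. By equivalence of norms on this space, after rescaling time by $\ell$, there is $\tau\in[\frac3{20},\frac14]$ with $|K^{\rm in}|\gtrsim E$. We fix this $\tau$, and then choose $\Psi$ by Lemma~\ref{lem:prof}. From \eqref{main} and \eqref{gain} we obtain
\[
|\partial_\varepsilon\partial_{\varepsilon'}Q(0,0)|\gtrsim e^{-L/2}.
\]
By \eqref{upper}, $|Q|\lesssim e^{-L/2}$ on the complex unit bidisc. For $0<h\le\frac12$, Cauchy's estimates give
\[
\big|Q(h,h)-Q(h,0)-Q(0,h)+Q(0,0)-h^2\,\partial_\varepsilon\partial_{\varepsilon'}Q(0,0)\big|\lesssim h^3e^{-L/2}.
\]
Take $h=L^{-C}$ with $C$ large. One of the four points $(\varepsilon,\varepsilon')\in\{0,h\}^2$ then satisfies
\begin{equation}
\label{lower}
E_{j-1}(y^{\rm out})\ge|Q(\varepsilon,\varepsilon')|\gtrsim e^{-L/2}.
\end{equation}
All the parameters are now fixed.

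\medskip
\noindent{\it Step 4: nonlinear terms.} Let $\hat y=y-(u+\eta,\dot u+\dot\eta)$, so that $\hat y(t_{j+1})=y^\sharp$. As long as $\|\hat y\|_3\le e^{-1.19L}\Lambda$, estimate \eqref{etabound} gives both $\|y\|_3\lesssim e^{-0.9L}\Lambda$ and $\|y\|_3\lesssim e^{-0.49L}$. By \eqref{ode} and \eqref{lin3},
\[
\|\hat y\|_3\lesssim r^{-3}\big(e^{-1.2L}+r^{-1}e^{-1.39L}\big)\Lambda\lesssim e^{-1.197L}\Lambda .
\]
For large $j_0$ this improves the assumed bound, which therefore holds on all of $I_j$. In particular the solution exists on $I_j$ and $\|y\|_3\le e^{-0.48L}$. By \eqref{gain},
\[
\|y(t_j)-y^{\rm out}\|_3\le e^{-0.67L}+Ce^{-0.9L}\le e^{-0.6L}.
\]
Since $L_{j-1}=L/2$, this estimate and \eqref{etabound}, \eqref{upper}, \eqref{lower} show that $y(t_j)$ is $(j-1)$-admissible, with main part $y^{\rm out}$.
\end{proof}

\subsection{Convergence analysis and Gevrey estimates}
\label{ss:conv}

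We now prove Proposition~\ref{prop:null}. For each $J\ge j_0$ there is a $J$-admissible state. Indeed, take $\zeta=0$ and $m=e^{-L_J}\nabla^\perp\big(\chi\,(a_1-1/J)\,a_2\big)$, where $\chi$ is a cut-off at scale $\ell_J$, equal to $1$ on $B_J$. Start from this state at time $t_{J+1}$, and apply Lemma~\ref{lem:stage} for $j=J,J-1,\dots,j_0$. We obtain a solution $y^J$ on $[t_{J+1},T]$, with parameters that depend on $J$.

For each fixed $j$, the parameters stay in the compact set \eqref{param}, and the displacements $\xi^J$ are bounded in $\mathscr C^2(I_j;H^3)$. Along a diagonal subsequence, all the parameters converge, and $\xi^J$ converges in $\mathscr C^1(I_j;H^{5/2})$ for every $j$. This is enough to pass to the limit in the constraint, in the definition of $m$ and in \eqref{mdot}. The limit $y$ solves \eqref{ode} on $]0,T]$, and
\begin{equation}
\label{small}
\|y(t)\|_3\le e^{-0.48L_j},\qquad t\in I_j .
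\end{equation}
It is not zero. Indeed, with $i=j_0-1$, admissibility gives $E_i(y^J(T))\ge e^{-1.01L_i}-Ce^{-1.2L_i}>0$ for all $J$, and $E_i$ is weakly continuous on $H^3\times H^3$.

It remains to prove \eqref{gevrey}. Fix $t_0\in I_j$ and $k\ge1$, and let $y_0$ and $S_0$ be the values of $y$ and $S$ at $t_0$. In \eqref{mdot} we replace $b_n(S)$ by
\begin{equation}
\label{taylor}
\sum_{i=0}^kb_n^{(i)}(S_0)\,\frac{(S-S_0)^i}{i!},
\end{equation}
and we do the same for $b_n'(S)$. The new equation is holomorphic in $(t,y)$. Along the true solution its right-hand side differs from the old one by $O(|t-t_0|^{k+1})$. Its solution $\tilde y$ with $\tilde y(t_0)=y_0$ therefore has the same derivatives as $y$ at $t_0$, up to order $k$.

We claim that $\tilde y$ exists, and satisfies $\|\tilde y\|_3\le e^{-0.4L}$, on the complex disc
\[
|t-t_0|\le\delta:=\kappa_0\,\ell\,k^{1-s_0},
\]
where $\kappa_0$ is a small constant independent of $j$ and $k$. We have $|b_n^{(i)}|\le\sigma^2C^{i+1}\ell^{-i}\,i!^{s_0}$. Given $C_1$, it follows that for $\kappa_0$ small enough
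\begin{equation}
\label{sum}
\sum_{i=0}^k\sup|b_n^{(i+l)}|\,\frac{(C_1\delta)^i}{i!}\le C\sigma^2\ell^{-l},\qquad 0\le l\le5,
\end{equation}
with $C$ independent of $\kappa_0$.

Follow $\tilde y$ along a ray from $t_0$, as long as the claimed bound holds. Then $\|S-S_0\|_3\le C\delta$. Let $\tilde b_n$ be the polynomial \eqref{taylor} with $S_0$ replaced by $t_0+\lambda a_2$ and $S-S_0$ by $t-t_0$. By \eqref{sum} and the algebra property, \eqref{taylor} differs from $\tilde b_n$ by a term of $H^3$ norm $\lesssim\|\tilde y\|_3+\|y_0\|_3$. The same holds for $b'_n$.

The new equation thus has the form \eqref{ode}, with nonlinear terms $\lesssim r^{-1}e^{-0.8L}$. Its linear part $\tilde\cL$ is given by \eqref{L2} with the coefficients $\tilde b_n$ and $\tilde b_n'$. By \eqref{sum} and $r\le\ell$, we have $\|\tilde\cL u\|_*\le C\sigma^2\|u\|_*$. Gronwall's lemma, applied to $\sigma\|\tilde\zeta\|_*+\|\tilde m\|_*$, and \eqref{small} give
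\[
\|\tilde y(t)\|_3\lesssim r^{-3}e^{C\sigma\delta}\big(e^{-0.48L}+r^{-1}e^{-0.8L}\big).
\]
Since $\sigma\delta\le C_0\kappa_0L$, we can choose $\kappa_0$ so that $C\sigma\delta\le0.01L$. Then $\|\tilde y\|_3\le e^{-0.46L}$, which improves the assumed bound and proves the claim.

Cauchy's estimates now give
\[
\|\partial_t^k\xi(t_0)\|_3\le C\,k!\,\delta^{-k}e^{-0.4L_j}\le C^{k+1}k!^{s_0}\,j^{2k}\,e^{-0.4L_j}.
\]
Since $j^2\le CL_j^{(s-s_0)/2}$, we have
\begin{equation}
\label{absorb}
\sup_j\ j^{2k}\,e^{-\frac12\sqrt{L_j}}\le C^{k+1}\,k!^{s-s_0}.
\end{equation}
This yields \eqref{gevrey} and proves Proposition~\ref{prop:null}.

By \eqref{gevrey}, $\xi$ extends to an element of $G^s([0,T];H^3)$ that vanishes to infinite order at $t=0$. By \eqref{small}, $a+\xi(t,a)$ is a diffeomorphism. The pressure in \eqref{model} is $\mathscr C^1$ in space, because $q(t,a+\xi)$ belongs to $H^3$.

For $\lambda=0$, the force is $f=\nabla\sum b_{j,n}(t)\pi_{j,n}$. On $I_j$ it satisfies $|\partial_t^kf|\le r_j\sigma_j^2C^{k+1}j^{2k}k!^{s_0}$. By \eqref{absorb} it belongs to $G^s([0,T];L^\infty)$. This proves part b) of Theorem~\ref{thm:nonuniq}.

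\subsection{Removal of the force}
\label{ss:lift}

We now take $\lambda=1$. The fluid will drift with unit speed in the direction $e_2$, so that the coordinate $x_2$ acts as a clock. Let
\[
\varrho_j=e^{-\sqrt{L_j}},\qquad \chi_j(x_1)=\beta\Big(\frac{x_1-1/j}{\ell_j}\Big),\qquad \mathcal B_{j,n}(x_2)=-\chi(x_2)\int_{x_2}^1b_{j,n},
\]
where $\chi$ is of class $G^{s_0}$, supported in $]-2,2[$ and equal to $1$ on $[-1,1]$. The supports of the $\chi_j$ are disjoint. For $n=0,1$ we define three functions of position and three functions of the label:
\begin{alignat*}{2}
V_{n,1}&=\sum_j\varrho_j\,\chi_j(x_1)\,(x_1-1/j)\,b_{j,n}(x_2),&\qquad \theta_{n,1}&=\sum_j\varrho_j^{-1}\,\partial_1\pi_{j,n},\\
V_{n,2}&=\sum_j\varrho_j\,\chi_j(x_1)\,\mathcal B_{j,n}(x_2),&\qquad \theta_{n,2}&=\sum_j\varrho_j^{-1}\,\partial_2\pi_{j,n},\\
V_{n,3}&=\sum_j\varrho_j\,\chi_j(x_1)\,b_{j,n}(x_2),&\qquad \theta_{n,3}&=\sum_j\varrho_j^{-1}\big(\pi_{j,n}-(a_1-1/j)\,\partial_1\pi_{j,n}\big).
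\end{alignat*}
We relabel them $V_\nu$ and $\theta_\nu$, $1\le\nu\le6$. By \eqref{absorb}, the $V_\nu$ are of class $G^s$ on $\T^2$. The $j$-th term of $\theta_\nu$ has size $O(r_j/\varrho_j)$ and gradient $O(1/\varrho_j)$. Hence $\theta_\nu\in\mathscr C^{0,\gamma}$ for every $\gamma<1$. For large $j_0$ we have $|V_\nu|,|\theta_\nu|\le\frac14$.

Let $\xi$ be either zero or the solution of Proposition~\ref{prop:null}, and set $x(t,a)=a+te_2+\xi(t,a)$, so that $x_2=S$. We claim that
\begin{equation}
\label{embed}
\sum_{\nu=1}^6\theta_\nu(a)\,\nabla V_\nu(x(t,a))=F .
\end{equation}
Both sides vanish outside the discs. Let $t\in I_j$ and $a\in D_i$.
\begin{itemize}
\item If $i\le j$, then $x_1$ lies in the interior of the set where $\chi_i=1$. A direct computation shows that the left-hand side is the sum of the terms of index $i$ in \eqref{force}.
\item If $i>j$, then $x_1$ lies outside the supports of the $\chi_k$ with $k\le j$. By \eqref{sep}, $x_2$ lies beyond the supports of $b_{k,n}$ and $\mathcal B_{k,n}$ for all $k>j$. Both sides vanish.
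\end{itemize}

On $\T^9$, with coordinates $(x_1,x_2,z_1,\dots,z_7)$, consider the Gevrey metric
\[
g=dx_1^2+dx_2^2+\sum_{\nu=1}^6\frac{dz_\nu^2}{1-2V_\nu(x)}+\prod_{\nu=1}^6\big(1-2V_\nu(x)\big)\,dz_7^2 .
\]
Its volume is the Lebesgue measure. Under a pressure $p(t,x)$, the momenta $w_\nu$ conjugate to the $z_\nu$ are conserved. When $w_7=0$, Newton's equations for this metric read
\begin{equation}
\label{warp}
\ddot x=\sum_{\nu=1}^6w_\nu^2\,\nabla V_\nu(x)-\nabla p,\qquad \dot z_\nu=\big(1-2V_\nu(x)\big)\,w_\nu\quad(\nu\le6),\qquad \dot z_7=0 .
\end{equation}
We choose
\[
w_\nu=\sqrt{1+\theta_\nu(a)},\qquad p(t,x)=q(t,x-te_2)+\sum_{\nu=1}^6V_\nu(x).
\]
By \eqref{model} and \eqref{embed}, $x(t,a)$ solves the first equation of \eqref{warp}. We obtain the $z_\nu$ by integrating the others.

The resulting map of $\T^9$ acts on the base by a volume-preserving diffeomorphism, and on each fibre by a translation that depends continuously on $a$. It is therefore a volume-preserving homeomorphism. Equation \eqref{newton}, with $f=0$, follows from \eqref{warp}. The map belongs to $G^s([0,T];L^\infty)$ because Gevrey classes are stable under composition.

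The two choices of $\xi$ give the same initial velocity, since $\xi=\dot\xi=0$ at $t=0$. This velocity is in $\mathscr C^{0,\gamma}$ for all $\gamma<1$. The $x$-component of the velocity is identically $e_2$ for the first choice and not for the second. This completes the proof of Theorem~\ref{thm:nonuniq}.

\section{Concluding remarks}
\label{s:concl}

Time-analyticity of the trajectories is more than a by-product of the classical theory. It implies uniqueness for arbitrary finite-energy data. For H\"older-continuous initial vorticity, on the torus or with an analytic wall, it holds exactly as long as the solution is classical.

For the Cauchy--Lagrangian method, Corollary~\ref{cor:radius} means that the $L^2$ norms of the exact Taylor coefficients determine the blow-up time, however small the region in which the singularity forms. It says nothing about the order at which a very localized singularity becomes visible in these norms. A quantitative version, allowing for truncation and rounding errors, would be useful.

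Theorem~\ref{thm:nonuniq} leaves two questions open. The first concerns unforced flow in a flat domain of dimension two or three. Our construction needs instabilities that switch off, and it obtains them from a force or from a non-analytic metric in higher dimension. We do not know whether the flat unforced equations have non-unique solutions with $G^s$ trajectories for every $s>1$. Any proof of uniqueness in such a class would have to use the flat geometry.

The second question concerns the non-quasi-analytic classes that are contained in every $G^s$, $s>1$. We expect uniqueness to fail in all of them, so that the Denjoy--Carleman condition would be necessary as well as sufficient. This seems to require amplification stages that overlap in time.

\begin{thebibliography}{99}

\bibitem{ABC26} L. Alp\"oge, T. Buckmaster, M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772 (2026).

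\bibitem{BT10} C. Bardos, E. S. Titi, Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 185--197.

\bibitem{BF17} N. Besse, U. Frisch, A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain, Commun. Math. Phys. 351 (2017), 689--707; arXiv:1603.09219.

\bibitem{Che92} J.-Y. Chemin, R\'egularit\'e de la trajectoire des particules d'un fluide parfait incompressible remplissant l'espace, J. Math. Pures Appl. 71 (1992), 407--417.

\bibitem{CH25} J. Chen, T. Y. Hou, Singularity formation in 3D Euler equations with smooth initial data and boundary, Proc. Natl. Acad. Sci. USA 122 (2025), e2500940122.

\bibitem{Cho26} H. Choi, Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity, arXiv:2610.37653 (2026).

\bibitem{Coi26} M. P. Coiculescu, Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211 (2026).

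\bibitem{CP25} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699 (2025).

\bibitem{CVW15} P. Constantin, V. Vicol, J. Wu, Analyticity of Lagrangian trajectories for well posed inviscid incompressible fluid models, Adv. Math. 285 (2015), 352--393.

\bibitem{DS09} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{Elg21} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, Ann. of Math. 194 (2021), 647--727.

\bibitem{FZ14} U. Frisch, V. Zheligovsky, A very smooth ride in a rough sea, Commun. Math. Phys. 326 (2014), 499--505.

\bibitem{Gam94} P. Gamblin, Syst\`eme d'Euler incompressible et r\'egularit\'e microlocale analytique, Ann. Inst. Fourier 44 (1994), 1449--1475.

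\bibitem{GST12} O. Glass, F. Sueur, T. Takahashi, Smoothness of the motion of a rigid body immersed in an incompressible perfect fluid, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 1--51.

\bibitem{HQSZ26} T. Y. Hou, X. Qin, P. Song, W. Zhang, Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity, arXiv:2610.40553 (2026).

\bibitem{Ise13} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, arXiv:1307.0565.

\bibitem{Kat00} T. Kato, On the smoothness of trajectories in incompressible perfect fluids, Contemp. Math. 263 (2000), 109--130.

\bibitem{LZ26} M. Latocca, S. M. Zodji, Smoothness and generic non-analyticity of particle trajectories for the two-dimensional Euler equations, arXiv:2612.23978 (2026).

\bibitem{MB02} A. J. Majda, A. L. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.

\bibitem{OAI26} OpenAI, Finite time blowup for the Euler equation, preprint (2026); see the exposition by F. Zheng, arXiv:2610.02509.

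\bibitem{Pli61} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math. 14 (1961), 599--617.

\bibitem{PZF16} O. Podvigina, V. Zheligovsky, U. Frisch, The Cauchy--Lagrangian method for numerical analysis of Euler flow, J. Comput. Phys. 306 (2016), 320--342.

\bibitem{Ran95} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{Rud87} W. Rudin, Real and Complex Analysis, 3rd ed., McGraw-Hill, 1987.

\bibitem{Sch93} V. Scheffer, An inviscid flow with compact support in space-time, J. Geom. Anal. 3 (1993), 343--401.

\bibitem{Ser95} P. Serfati, Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides, J. Math. Pures Appl. 74 (1995), 95--104.

\bibitem{Shn97} A. Shnirelman, On the nonuniqueness of weak solution of the Euler equation, Comm. Pure Appl. Math. 50 (1997), 1261--1286.

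\bibitem{Shn12} A. Shnirelman, On the analyticity of particle trajectories in the ideal incompressible fluid, arXiv:1205.5837 (2012).

\bibitem{Sic69} J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$, Ann. Polon. Math. 22 (1969), 145--171.

\bibitem{Sue11} F. Sueur, Smoothness of the trajectories of ideal fluid particles with Yudovich vorticities in a planar bounded domain, J. Differential Equations 251 (2011), 3421--3449.

\bibitem{Sze11} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011), 1063--1066.

\bibitem{Tao20} T. Tao, On the universality of the incompressible Euler equation on compact manifolds, II. Non-rigidity of Euler flows, Pure Appl. Funct. Anal. 5 (2020), 1425--1443.

\bibitem{Vis18} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440 (2018).

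\bibitem{Yud63} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
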